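\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\VB}{\mathrm{VB}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\id}{\mathrm{id}}
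\newcommand{\tto}{\rightrightarrows}

\title{PB $n$-Groupoids vs VB $n$-Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cattafi and Garmendia proved that VB-groupoids of rank $(l,k)$ over a Lie groupoid correspond to PB-groupoids with structural Lie 2-groupoid $\GL(l,k)$. We extend their theorem, as an equivalence of categories, to VB $n$-groupoids of any rank $\bk=(k_0,\dots,k_n)$, for every $n$ and over every simplicial manifold. The structural object is a simplicial groupoid $\GL(\bk)$ over the variety of complexes. A simplicial \emph{Lie} groupoid can play this role if and only if $\bk$ has no three consecutive non-zero entries.

We then pass to stacks. We prove that the derived category of VB $n$-groupoids is Morita invariant, and that principal $\GL(\bk)$-bundles over a stack correspond to the weak equivalence classes of VB $n$-groupoids whose homology satisfies the Morse inequalities for $\bk$. This provides frame bundles for differentiable $n$-stacks and determines all their possible ranks.
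\end{abstract}

\tableofcontents

\section{Introduction}

Frames and associated bundles identify vector bundles of rank $k$ with principal $\GL(k)$-bundles. The main theorem of Cattafi and Garmendia \cite[Section 4]{CG} is the analogue of this fact over a Lie groupoid $\cG\tto M$:
\[
\left\{\begin{array}{c}\text{PB-groupoids over $\cG$}\\ \text{with structural Lie 2-groupoid $\GL(l,k)$}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{VB-groupoids over $\cG$}\\ \text{of rank $(l,k)$}\end{array}\right\}.
\]
This paper removes two restrictions from that statement. The first is on the length. The fibres of a VB-groupoid are complexes with two terms, whereas tensor products of VB-groupoids and tangent bundles of higher Lie groupoids have longer ones. For every $n$ and every simplicial manifold $X$ we obtain
\[
\left\{\begin{array}{c}\text{PB $n$-groupoids over $X$}\\ \text{with structural groupoid $\GL(\bk)$}\end{array}\right\}
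\longleftrightarrow
\left\{\begin{array}{c}\text{VB $n$-groupoids over $X$}\\ \text{of rank $\bk=(k_0,\dots,k_n)$}\end{array}\right\}.
\]
The second restriction is that the base is fixed. Even for $n=1$, neither side is a Morita invariant (Example \ref{ex_mobius}). Principal bundles and frame bundles over differentiable stacks are proposed in \cite{CG} as a further direction, and we determine what the correspondence becomes there.

The closest earlier results are the following.
\begin{itemize}
\item \textbf{The case $n=1$.} Obster \cite{Ob} upgraded the bijection of \cite{CG} to an equivalence of categories, and names its extension to VB $n$-groupoids as future work. The general linear 2-groupoid is studied by del Hoyo and Stefani \cite{dHS}.
\item \textbf{Higher vector bundles.} VB $n$-groupoids were introduced by del Hoyo and Trentinaglia \cite{dHT}, who relate those carrying a suitable cleavage to representations up to homotopy; see also \cite{Tr,Ro}. We use no cleavage.
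\item \textbf{Morita invariance.} Del Hoyo and Ortiz \cite{dHO} proved it for the derived category of VB-groupoids. For longer representations up to homotopy of Lie groupoids, del Hoyo, Ortiz and Studzinski \cite{dHOS} proved the invariance of cohomology and ask about the derived category. Stefani's thesis \cite{St} treats Morita invariance for such representations through dg-categories of cohesive modules. Our theorem concerns higher vector bundles over arbitrary simplicial manifolds; we do not translate it into representations up to homotopy.
\item \textbf{Classical models.} Our frames are the smooth linear version of those of Barratt, Gugenheim and Moore for simplicial fibre bundles \cite{BGM}. In algebraic geometry, descent for perfect complexes and the use of varieties of complexes as charts go back to Hirschowitz and Simpson \cite{HS}.
\end{itemize}

\paragraph{Main results and structure of the paper}

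Section 2 fixes the background and defines the {\bf general linear groupoid} $\GL(\bk)$. Section 3 introduces {\bf PB $n$-groupoids} and their associated bundles.

Section 4 constructs the {\bf frame bundle of a VB $n$-groupoid}. A Kan fibration need not be a fibre bundle, so the main point is that frames exist at all (Theorem \ref{thm_frames_exist}). We deduce the {\bf equivalence between VB and PB $n$-groupoids} (Theorem \ref{thm_correspondence}). The space of objects of $\GL(\bk)$ is singular when three consecutive ranks are non-zero, and Theorem \ref{thm_no_go} shows that then {\bf no structural Lie groupoid gives such a correspondence}.

Section 5 proves the {\bf Morita invariance of the derived category of VB $n$-groupoids} (Theorem \ref{thm_morita}) and the {\bf correspondence over stacks} (Theorem \ref{thm_stack}). Section 6 recovers the theorem of \cite{CG} and constructs the {\bf frame bundles of a differentiable $n$-stack}.

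\paragraph{Notations and conventions}

Manifolds are Hausdorff and second countable. Dimensions of manifolds and ranks of vector bundles are bounded, but may depend on the component unless we call them constant. By semicontinuity of the rank:
\begin{itemize}
\item[(R)] a family of subspaces of a vector bundle which is both the kernel of a bundle map and the image of a bundle map is a subbundle.
\end{itemize}
We use standard simplicial homotopy theory as in \cite{GJ}. A monotone map $\theta\colon[q]\to[p]$ acts by $\theta^*$; faces and degeneracies are $d_i$ and $s_i$. For simplicial sets, ``contractible'' means weakly contractible. Differentials have degree $-1$. The normalised complex $N$ of a simplicial vector space is $N_q=\bigcap_{i\geq1}\ker d_i$, with differential $d_0$. We identify it with the quotient by the degenerate elements, with differential $\sum(-1)^id_i$. The inverse Dold--Kan functor is $K$.

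\section{Background on $n$-objects}

\subsection{Simplicial manifolds}

Let $f\colon Y\to X$ be a map of simplicial manifolds. For a subcomplex $L\subseteq\Delta^p$, let $M_L(f)$ be the set of pairs formed by a simplex $x\in X_p$ and a lift of $x|_L$ to $Y$.

\begin{defn}
The map $f$ is a {\bf hypercover} if $Y_p\to M_{\partial\Delta^p}(f)$ is a surjective submersion for every $p\geq0$. It is an {\bf $n$-fibration} if $Y_0\to X_0$ and all the horn maps $Y_p\to M_{\Lambda^p_j}(f)$ are surjective submersions, the latter being bijective for $p>n$. A {\bf Lie $m$-groupoid} is a simplicial manifold whose map to the point is an $m$-fibration.
\end{defn}

By induction on $p$, the targets of these maps are iterated fibre products along submersions, hence manifolds (see e.g.\ \cite{Zh}). Hypercovers are levelwise surjective submersions, and are stable under composition and pullback. Morita equivalence is the relation generated by hypercovers.

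\subsection{VB $n$-groupoids}

A {\bf linear bundle} $A$ over a simplicial set $S$ consists of finite-dimensional vector spaces $A_x$, for the simplices $x$ of $S$, and functorial linear maps $\theta^*\colon A_x\to A_{\theta^*x}$. Its total space is a simplicial set over $S$. Morphisms are fibrewise linear simplicial maps over $S$. We call $A$
\begin{itemize}
\item {\bf fibrant} if $A\to S$ is a Kan fibration;
\item {\bf $n$-fibrant} if, in addition, the lifting problems for horns $\Lambda^p_j\subset\Delta^p$ with $p>n$ have unique solutions;
\item {\bf acyclic} if $A\to S$ is a trivial Kan fibration.
\end{itemize}
The fibre of $A\to S$ over a vertex $v$ is a simplicial vector space. Its normalised complex is the {\bf core} $C_v$. A morphism of fibrant bundles is a {\bf weak equivalence} if it induces quasi-isomorphisms of all cores. It is a {\bf trivial fibration} if it is one on total spaces; it is then surjective and has acyclic kernel.

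\begin{defn}
A {\bf VB $n$-groupoid} over a simplicial manifold $X$ is a simplicial vector bundle $E\to X$ which is $n$-fibrant and such that each $E_p\to X_p$ has constant rank. Its core is a complex $C_n\to\dots\to C_0$ of vector bundles over $X_0$, and its {\bf rank} is the list $\bk=(k_0,\dots,k_n)$ of their ranks.

With smooth morphisms over $\id_X$, the VB $n$-groupoids of all ranks form a category $\VB_n(X)$. Its localisation at the weak equivalences is the {\bf derived category} $\Der_n(X)$. Objects isomorphic in $\Der_n(X)$ are called {\bf weakly equivalent}.
\end{defn}

By the Dold--Kan correspondence over a vertex, $E_p$ has rank $\sum_i\binom pi k_i$.

For a map $L\to S$, let $\Gamma(L,A)$ be the vector space of its lifts to $A$, and let $\cC(L,A)$ be the normalised complex of $q\mapsto\Gamma(L\times\Delta^q,A)$. For a vertex, $\cC(v,A)=C_v$.

\begin{lem}\label{lem_basic}
Let $A$ be a fibrant bundle over $S$, and let $L'\subseteq L$ be simplicial sets over $S$.
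\begin{enumerate}
\item The restriction $\cC(L,A)\to\cC(L',A)$ is onto in positive degrees. If $L'\subseteq L$ is a weak equivalence, it is a surjective quasi-isomorphism, and so has a section which is a chain map.
\item For a complex $W$ in non-negative degrees, morphisms $L\times K(W)\to A|_L$ correspond naturally to chain maps $W\to\cC(L,A)$.
\item If $A$ is $n$-fibrant, a morphism with source $A$ is injective as soon as it is so over the simplices of dimension $\leq n$.
\item Suppose that $A$ is $n$-fibrant and that $L'\subseteq L$ is a weak equivalence containing all simplices of dimension $<n$. Then $\Gamma(L,A)\to\Gamma(L',A)$ is injective. This applies to $\Lambda^p_j\times\Delta^q\subset\Delta^p\times\Delta^q$ for $p>n$.
\end{enumerate}
\end{lem}

\begin{proof}
In 1, the map of simplicial vector spaces is a Kan fibration, and a trivial one in the second case. Part 2 is the exponential law followed by the Dold--Kan correspondence. Part 3 follows by induction on the dimension, since a vector of dimension $>n$ with zero faces is zero.

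For 4, a section $e$ vanishing on $L'$ is homotopic to $0$ relative to $L'$. Over an $n$-simplex of $L$, the homotopy vanishes on $\partial\Delta^n\times\Delta^1\cup\Delta^n\times\{0\}$. The prism $\Delta^n\times\Delta^1$ is obtained from this subcomplex by filling horns of dimension $n+1$, so the homotopy vanishes on it. Thus $e$ vanishes in dimension $\leq n$, and then in all dimensions.
\end{proof}

The next lemma is Brown's factorisation lemma \cite{Br} in our setting.

\begin{lem}\label{lem_span}
If $w\colon A\to A'$ is a weak equivalence of fibrant bundles, there are trivial fibrations $A\leftarrow G\to A'$. Any two weakly equivalent VB $n$-groupoids are joined by such a span in $\VB_n(X)$.
\end{lem}

\begin{proof}
For a $p$-simplex $x$, put
\[
G_x=\{(a,h)\in A_x\times\Gamma(\Delta^p\times\Delta^1,x^*A') : h|_{\Delta^p\times\{0\}}=w(a)\}.
\]
This is the mapping path space of $w$ over $S$. Therefore $\pi(a,h)=a$ and $\pi'(a,h)=h|_{\Delta^p\times\{1\}}$ are trivial fibrations. Constant paths give a section $j$ of $\pi$ with $\pi'j=w$.

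Suppose that $w$ lies in $\VB_n(X)$. The prism is a chain of $p+1$ simplices glued along faces, and the face maps of $A'$ are fibrewise onto. Hence $G_p$ is a vector bundle of constant rank, and $G$ is $n$-fibrant by Lemma \ref{lem_basic}(4). In $\Der_n(X)$ we have $w^{-1}=\pi\pi'^{-1}$. Trivial fibrations can be pulled back along any morphism of $\VB_n(X)$, so every arrow of $\Der_n(X)$ has the form $u\pi^{-1}$ with $\pi$ a trivial fibration. If the arrow is invertible, then $u$ induces isomorphisms on the homology of the cores. The construction above, applied to $u$, then gives the span.
\end{proof}

\subsection{The general linear groupoid}

Fix $\bk=(k_0,\dots,k_n)$, and let $V$ be the graded vector space with $V_i=\RR^{k_i}$. The {\bf variety of complexes} is
\[
\Com(\bk)=\Big\{\delta\in\bigoplus_{i=1}^n\Hom(V_i,V_{i-1}) : \delta^2=0\Big\}.
\]
Write $K(\delta)=K(V,\delta)$. Its vector spaces $K_q=\bigoplus_{[q]\twoheadrightarrow[i]}V_i$ do not depend on $\delta$, and its structure maps $\theta^*_\delta$ are affine in $\delta$. It is $n$-fibrant over the point. A morphism $u\colon\Delta^p\times K(\delta)\to A$ has {\bf components} $u_\alpha\colon K_q\to A_\alpha$, indexed by the simplices $\alpha\colon[q]\to[p]$ of $\Delta^p$.

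\begin{defn}
The {\bf general linear groupoid} $\GL(\bk)$ is the following simplicial groupoid with constant set of objects $\Com(\bk)$. An arrow of $\GL(\bk)_p$ from $\delta'$ to $\delta$ is an isomorphism of linear bundles
\[
g\colon\Delta^p\times K(\delta')\to\Delta^p\times K(\delta).
\]
The simplicial operators are $(\theta^*g)_\alpha=g_{\theta\alpha}$. Allowing all morphisms, with $\delta\in\Com(\bk)$ and $\delta'\in\Com(\bk')$, defines $\Mat(\bk,\bk')_p$.
\end{defn}

These spaces are finite-dimensional, since the components with $q\leq n$ determine the others, but they may be singular. A map from a manifold to $\Com(\bk)$, $\GL(\bk)_p$ or $\Mat(\bk,\bk')_p$ is called {\bf smooth} if the differentials and all the components are smooth. A map defined on one of these sets, or on a fibre product of them and manifolds, is smooth if its composite with every smooth map from a manifold is smooth. All the structure maps of $\GL(\bk)$ are smooth in this sense.

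\section{From PB $n$-groupoids to VB $n$-groupoids}

\subsection{PB $n$-groupoids}

Let $\cH_\bullet\tto B$ be either $\GL(\bk)$ or a {\bf simplicial Lie groupoid}, by which we mean a simplicial object in Lie groupoids with constant manifold of objects.

\begin{defn}
A {\bf principal $\cH$-bundle} over $X$ is a map of simplicial manifolds $P\to X$, together with smooth right actions of $\cH_p\tto B$ on $P_p$ along smooth maps $\mu\colon P_p\to B$, such that
\begin{itemize}
\item $\mu(\theta^*\phi)=\mu(\phi)$ and $\theta^*(\phi\cdot g)=\theta^*\phi\cdot\theta^*g$;
\item each $P_p\to X_p$ is a surjective submersion whose fibres are the orbits;
\item the actions are free, and the division maps $P_p\times_{X_p}P_p\to\cH_p$, $(\phi',\phi)\mapsto\phi'^{-1}\phi$, are smooth.
\end{itemize}
A {\bf PB $n$-groupoid of rank $\bk$} is a principal $\GL(\bk)$-bundle.
\end{defn}

The name will be justified by Theorem \ref{thm_correspondence}: the map $P\to X$ is automatically an $n$-fibration. Morphisms are modelled on the matrix of a linear map in a pair of bases (compare \cite{Ob} for $n=1$).

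\begin{defn}
Let $P$ and $P'$ have ranks $\bk$ and $\bk'$. A {\bf morphism} $P\to P'$ is a smooth simplicial map $m\colon P'\times_XP\to\Mat(\bk',\bk)$ such that $m(\phi',\phi)$ goes from $\mu(\phi)$ to $\mu(\phi')$ and
\[
m(\phi'g',\phi g)=g'^{-1}m(\phi',\phi)\,g.
\]
Composition is $(m'm)(\phi'',\phi)=m'(\phi'',\phi')\,m(\phi',\phi)$, for any $\phi'$ over the same simplex, and the identities are the division maps. This defines the category $\PB_n(X)$.
\end{defn}

Its isomorphisms are the usual ones: they correspond to the equivariant simplicial diffeomorphisms $F$ over $X$, via $m(\phi',\phi)=\phi'^{-1}F(\phi)$.

\subsection{First half of the correspondence}

\begin{thm}\label{thm_associated}
Let $P$ be a PB $n$-groupoid of rank $\bk$ over $X$. The quotients
\[
P[K]_p=(P_p\times K_p)\big/\big((\phi g,v)\sim(\phi,g_{\id}v)\big),\qquad\theta^*[\phi,v]=[\theta^*\phi,\theta^*_{\mu(\phi)}v],
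\]
form a VB $n$-groupoid of rank $\bk$, the {\bf associated bundle}. Each $\phi\in P_p$ over $x$ defines an isomorphism
\[
\hat\phi\colon\Delta^p\times K(\mu(\phi))\to x^*P[K],\qquad\hat\phi_\alpha(v)=[\alpha^*\phi,v].
\]
\end{thm}

\begin{proof}
Local sections of $P_p\to X_p$ trivialise $P[K]_p$, and the transition functions are smooth because the division map is. An arrow $g$ from $\delta'$ to $\delta$ satisfies $\theta^*_\delta\, g_{\id}=(\theta^*g)_{\id}\,\theta^*_{\delta'}$, so the operators $\theta^*$ are well defined. They are smooth in the local trivialisations. The map $\hat\phi$ is simplicial and fibrewise bijective by construction. The horn conditions can be checked over one simplex of $X$ at a time, and they hold for $\Delta^p\times K(\delta)$.
\end{proof}

\section{From VB $n$-groupoids to PB $n$-groupoids}

\subsection{Frames adapted to a VB $n$-groupoid}

Throughout this section, $E\to X$ is a VB $n$-groupoid of rank $\bk$ with core $C$.

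\begin{defn}
A {\bf frame} of $E$ at $x\in X_p$ is a differential $\delta\in\Com(\bk)$ together with an isomorphism of linear bundles $\phi\colon\Delta^p\times K(\delta)\to x^*E$. The frames form a simplicial set $\Fr(E)$ over $X$, the {\bf frame bundle}. The groupoid $\GL(\bk)$ acts on it by composition, along $\mu(\phi)=\delta$.
\end{defn}

\begin{thm}\label{thm_frames_exist}
Let $x\in X_p$, let $v$ be a vertex of $x$, and let $\delta$ satisfy $(V,\delta)\cong C_v$. Then $E$ has a frame at $x$ with differential $\delta$.
\end{thm}

In \cite{CG}, frames come from the fat groupoid \cite{GM}, that is, from common complements of the kernels of the source and the target. We use common complements of acyclic subbundles in the same way. Two linear bundles are {\bf equidimensional} if their fibres over each simplex have the same dimension. For a subcomplex $L\subseteq S$, let $A_L\subseteq A$ be the subbundle which equals $A$ over $L$ and is zero elsewhere. A morphism out of $A_L$ is the same as a morphism out of $A$ defined only over $L$.

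\begin{lem}\label{lem_acyclic}
Let $I$ be an acyclic bundle over $S$.
\begin{enumerate}
\item If $A\subseteq B$ are linear bundles, every morphism $A\to I$ extends to $B$.
\item If $I'$ is acyclic and equidimensional with $I$, every isomorphism $I'\to I$ over a subcomplex $L\subseteq S$ extends to an isomorphism over $S$.
\end{enumerate}
\end{lem}

\begin{proof}
For a linear bundle $B$ and $x\in S_p$, let $D_xB\subseteq B_x$ be the span of the degenerate vectors. Let $b\colon B_x\to M_xB:=\Gamma(\partial\Delta^p,x^*B)$ be the restriction to the boundary.

Consider the simplicial vector space $p\mapsto\bigoplus_{x\in S_p}B_x$. Its degenerate part in degree $p$ is $\bigoplus_xD_xB$. By Dold--Kan, this part is a natural complement of $N_p$ and is naturally isomorphic to $\bigoplus_{[p]\twoheadrightarrow[q],\,q<p}N_q$. This has two consequences. First, $A_x\cap D_xB=D_xA$ for $A\subseteq B$. Second, a morphism $u\colon B\to I$ defined in dimensions $<p$ induces linear maps $Du\colon D_xB\to D_xI$ with $s_ie\mapsto s_iu(e)$. It also induces $Mu\colon M_xB\to M_xI$, and $b\circ Du=Mu\circ b$. To extend $u$ to dimension $p$ is to choose, for each $x\in S_p$, a linear map $u_x\colon B_x\to I_x$ with
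\[
u_x|_{D_xB}=Du,\qquad b\circ u_x=Mu\circ b.
\]

In 1, the map $u_x$ is consistently prescribed on $A_x+D_xB$. It can be defined on a complement because $b\colon I_x\to M_xI$ is onto.

In 2, keep the given map if $x$ lies in $L$. Otherwise, $Du$ and $Mu$ are isomorphisms by induction. Both maps $b$ are onto, so their kernels $Z'\subseteq I'_x$ and $Z\subseteq I_x$ have the same dimension. Extend the isomorphism $Du\colon D_xI'\cap Z'\to D_xI\cap Z$ to an isomorphism $Z'\to Z$. This defines $u_x$ on $D_xI'+Z'$, and we complete it as in 1. It is bijective on the kernels of $b$ and on the quotients, hence bijective.
\end{proof}

\begin{lem}\label{lem_transverse}
Let $S$ be a finite simplicial set and $G$ a linear bundle over it. Let $I,I'\subseteq G$ and $J$ be equidimensional acyclic bundles. Call $r\colon G\to J$ {\bf transverse} if $r|_I$ and $r|_{I'}$ are isomorphisms. Then every transverse morphism over a subcomplex $L\subseteq S$, possibly empty, extends to a transverse morphism over $S$.
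\end{lem}

\begin{proof}
By Lemma \ref{lem_acyclic}(2), $r|_I$ extends to an isomorphism $I\to J$. Together with $r$, this gives a morphism $I+G_L\to J$, which extends to $r_0\colon G\to J$ by Lemma \ref{lem_acyclic}(1). In the same way we get an extension $r_1$ which is invertible on $I'$. Every $r_t=(1-t)r_0+tr_1$ extends $r$. Over each simplex, the determinants of $r_t|_I$ and $r_t|_{I'}$ are non-zero polynomials in $t$. So $r_t$ is transverse for all but countably many $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_frames_exist}]
By Lemma \ref{lem_basic}(1), the isomorphism $(V,\delta)\to C_v$ lifts to a quasi-isomorphism $(V,\delta)\to\cC(\Delta^p,x^*E)$. Its restriction to every vertex is again a quasi-isomorphism. By Lemma \ref{lem_basic}(2) it defines a weak equivalence $\Delta^p\times K(\delta)\to x^*E$, and Lemma \ref{lem_span} gives trivial fibrations
\[
\Delta^p\times K(\delta)\longleftarrow G\longrightarrow x^*E.
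\]
The two ends are equidimensional, because each $E_q$ has constant rank. Hence so are the acyclic kernels $I$ and $I'$. The kernel of a transverse morphism $G\to I$ is a complement of both $I$ and $I'$, so it maps isomorphically onto both ends.
\end{proof}

\subsection{The smooth structure of the frames}

\begin{lem}\label{lem_C_bundle}
If $L\subseteq\Delta^p$ is contractible, the complexes $\cC(L,x^*E)$ form a complex of vector bundles over $X_p$.
\end{lem}

\begin{proof}
Sum the fibres of $E$ over the non-degenerate simplices of $L\times\Delta^q$. In this vector bundle, $\Gamma(L\times\Delta^q,x^*E)$ is cut out by the face relations, so it is the kernel of a bundle map. The lexicographic order identifies $[p]\times[q]$ with an ordinal $[m]$, with a monotone projection $\pi\colon[m]\to[p]$. This embeds $L\times\Delta^q$ in $\Delta^m$ over $\Delta^p$. The embedding is a weak equivalence, so the restriction $E_{\pi^*x}\to\Gamma(L\times\Delta^q,x^*E)$ is onto. By (R) we get a vector bundle. Finally, $N_q$ is the image of a natural idempotent.
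\end{proof}

\begin{thm}\label{thm_frames_smooth}
The frame bundle $\Fr(E)$ is a PB $n$-groupoid of rank $\bk$, and $\Fr(E)\to X$ is an $n$-fibration. A map into $\Fr(E)_p$ is smooth if and only if $x$, $\delta$ and all the components $\phi_\alpha$ are smooth.
\end{thm}

\begin{proof}
Let $L$ be $\Delta^p$ or a horn, with a vertex $j$. Let $F_L$ be the set of triples $(x,\delta,\phi)$, where $x\in X_p$ and $\phi\colon L\times K(\delta)\to x^*E|_L$ is an isomorphism. Thus $F_{\Delta^p}=\Fr(E)_p$, and the horn maps of $\Fr(E)\to X$ are the restrictions $F_{\Delta^p}\to F_{\Lambda^p_j}$.

Let $Q\to X_p$ be the principal $\prod_i\GL(k_i)$-bundle of graded isomorphisms $\varphi\colon V\to C_{x_j}$, where $x_j$ is the $j$-th vertex of $x$. Each $\varphi$ smoothly determines a differential $\delta=\varphi^{-1}\partial\varphi$. Let $A_L\to Q$ have as fibre the affine space of chain maps $(V,\delta)\to\cC(L,x^*E)$ lifting $\varphi$.

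By Lemmas \ref{lem_basic}(1) and \ref{lem_C_bundle}, these fibres are non-empty, and the kernel $R$ of $\cC(L,x^*E)\to C_{x_j}$ is an exact complex of vector bundles. The fibres are modelled on the $0$-cycles of the exact complex $\Hom((V,\delta),R)$, which form a vector bundle by (R). So $A_L$ is a smooth affine bundle over $Q$. By Lemma \ref{lem_basic}(2,3), $F_L$ is the subset of $A_L$ where finitely many components are invertible, and it is therefore open.

The correspondence between chain maps and components is given in both directions by linear formulas which are smooth in $\delta$. This proves the description of smooth maps. In particular, the smooth structure does not depend on $j$, and the simplicial operators, the action and the division map are smooth. The submersion $\Fr(E)_p\to X_p$ is onto by Theorem \ref{thm_frames_exist}, and two frames at $x$ differ by a unique arrow of $\GL(\bk)_p$. So $\Fr(E)$ is a PB $n$-groupoid.

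Now let $\Lambda=\Lambda^p_j$. The map $A_{\Delta^p}\to A_\Lambda$ is affine and fibrewise onto by Lemma \ref{lem_basic}(1), so $F_{\Delta^p}\to F_\Lambda$ is a submersion. It is injective for $p>n$ by Lemma \ref{lem_basic}(4). To see that it is onto, take $(x,\delta,\phi)\in F_\Lambda$ and a frame $\psi$ at $x$ with the same differential $\delta$. Then $\psi^{-1}\phi$ is a horn in the isotropy of $\GL(\bk)$ at $\delta$. This is a simplicial group, so the horn has a filler $g$, and $\psi g$ extends $\phi$.
\end{proof}

\subsection{Second half of the correspondence}

\begin{thm}\label{thm_correspondence}
For every $n\geq0$ and every simplicial manifold $X$, the frame bundle and the associated bundle are mutually inverse equivalences of categories
\[
\VB_n(X)\simeq\PB_n(X),
\]
which preserve the rank and commute with pullbacks. Every PB $n$-groupoid $P\to X$ is an $n$-fibration. In particular, if $X$ is a Lie $m$-groupoid, then $P$ is a Lie $\max(m,n)$-groupoid.
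\end{thm}

\begin{proof}
A morphism $u\colon E\to E'$ defines $m(\phi',\phi)=\phi'^{-1}\circ x^*u\circ\phi$, and this makes $\Fr$ a functor. Conversely, given a morphism $m\colon\Fr(E)\to\Fr(E')$, set
\[
u_x=\phi'_{\id}\circ m(\phi',\phi)_{\id}\circ\phi_{\id}^{-1}
\]
for any frames $\phi,\phi'$ at $x$. This is independent of the frames by equivariance, smooth by the existence of local sections, and simplicial because $m$ is. The two constructions are inverse to each other, so $\Fr$ is fully faithful.

For a PB $n$-groupoid $P$, the map $P\to\Fr(P[K])$, $\phi\mapsto\hat\phi$, is smooth, simplicial and equivariant. It is therefore bijective. Its inverse is smooth, being given by $\psi\mapsto\sigma\cdot(\hat\sigma^{-1}\psi)$ in terms of a local section $\sigma$ of $P_p$. Thus $\Fr$ is an equivalence. In the other direction, $[\phi,v]\mapsto\phi_{\id}(v)$ is an isomorphism $\Fr(E)[K]\to E$. The last assertions follow from Theorem \ref{thm_frames_smooth}.
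\end{proof}

\subsection{The smoothness of the structural groupoid}

All the total spaces above are manifolds, even when $\Com(\bk)$ is not. The next theorem shows that the singularities of the structural groupoid cannot be removed by a better choice. We view a manifold as a constant simplicial manifold; VB $n$-groupoids over it are then complexes of vector bundles.

\begin{thm}\label{thm_no_go}
The following are equivalent:
\begin{enumerate}
\item $\bk$ has no three consecutive non-zero entries;
\item $\GL(\bk)$ is a simplicial Lie groupoid;
\item for some simplicial Lie groupoid $\cH\tto B$ there are, over all manifolds, bijections compatible with pullbacks between isomorphism classes of principal $\cH$-bundles and of VB $n$-groupoids of rank $\bk$.
\end{enumerate}
\end{thm}

\begin{proof}
\underline{1 $\Rightarrow$ 2}: the equation $\delta^2=0$ is void, so $\Com(\bk)$ is a vector space. The spaces $K(\delta)$ form a VB $n$-groupoid over it, whose frame bundle is the target map of $\GL(\bk)$. By Theorem \ref{thm_frames_smooth}, each $\GL(\bk)_p$ is a manifold and the target is a submersion.

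\underline{2 $\Rightarrow$ 3}: this follows from Theorem \ref{thm_correspondence}.

\underline{3 $\Rightarrow$ 1}: let $W$ be the complex over $B$ which corresponds to the unit bundle $\cH\to B$. A principal $\cH$-bundle $P$ with a section $\sigma$ of $P_0$ is the pullback of the unit bundle along $\mu\sigma$. It therefore corresponds to $(\mu\sigma)^*W$.

Each linear subspace $L_j=\Hom(V_j,V_{j-1})\subseteq\Com(\bk)$ carries a tautological complex, which corresponds to a principal bundle $P^j$. All these complexes restrict to $(V,0)$ at the origin, so the bundles $P^j$ have isomorphic fibres there. We can thus choose local sections $\sigma_j$ near $0$ such that the maps $\beta_j=\mu\sigma_j$ all send $0$ to one point $b\in B$.

Trivialise $W$ near $b$. Its differential becomes a smooth map $\delta$ into $\Com(\bk)$, with $\delta(b)=0$ and
\[
\delta(\beta_j(a))=g_j(a)\,a\,g_j(a)^{-1}\qquad\text{for $a\in L_j$ near $0$},
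\]
where $g_j$ is smooth with values in $\prod_i\GL(V_i)$. Differentiating at $a=0$ shows that the image of $T_b\delta$ contains $g_j(0)L_jg_j(0)^{-1}=L_j$. So $T_b\delta$ is onto $\bigoplus_jL_j$. On the other hand, the second order term of $\delta^2=0$ along a curve through $b$ gives $(T_b\delta(\xi))^2=0$ for every $\xi\in T_bB$. Thus every endomorphism of $V$ of degree $-1$ has square zero, which is condition 1.
\end{proof}

\section{From groupoids to stacks}

\subsection{Morita invariance}

\begin{thm}\label{thm_morita}
For every $n\geq0$ and every hypercover $f\colon Y\to X$ of simplicial manifolds, the pullback $f^*\colon\Der_n(X)\to\Der_n(Y)$ is an equivalence of categories.
\end{thm}

The inverse is built in three steps. We take chains along the fibres of $f$, we replace the resulting complexes of sheaves by complexes of vector bundles, and we assemble these into a VB $n$-groupoid. We begin with the last two steps.

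A {\bf module} over a manifold $M$ is a sheaf of modules over the sheaf $\cO$ of smooth functions, on the site of all smooth maps $U\to M$ with open covers. A vector bundle $W$ defines the module $(x\colon U\to M)\mapsto\Gamma(x^*W)$. Pullback of modules is restriction, and is exact. Exactness can be tested on germs $(U,u)\to M$.

By partitions of unity, evaluation on any $U$ is an exact functor. Vector bundles are summands of trivial ones, so they are projective modules. Consequently:
\begin{itemize}
\item[(P)] a chain map out of a bounded complex of vector bundles lifts, up to homotopy, through any quasi-isomorphism.
\end{itemize}
The following lemma is a variant of Illusie's global resolutions \cite[Expos\'e II]{SGA}.

\begin{lem}\label{lem_patch}
Let $\cA$ be a complex of modules over $M$, and fix $l_a,\dots,l_n$. Suppose that, near each point, $\cA$ receives a quasi-isomorphism from a complex of vector bundles in degrees $a,\dots,n$ with these ranks. Then it receives a global quasi-isomorphism from a complex of vector bundles of constant ranks in degrees $a,\dots,n$.
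\end{lem}

\begin{proof}
We use induction on $n-a$. If $a=n$, then $H_n(\cA)$ is a vector bundle. It lifts to the cycles of $\cA$ by projectivity.

Let $a<n$. The module $H_a(\cA)$ is locally generated by $l_a$ sections. Every open cover of $M$ has a refinement consisting of $\dim M+1$ families of pairwise disjoint open sets. A partition of unity therefore gives finitely many global generators. Lift them to cycles, obtaining $u\colon\cO^r[a]\to\cA$ which is onto on $H_a$.

By (P), $u$ factors locally, up to homotopy, through a map $u'$ to a local model $W$. This gives a local quasi-isomorphism $\cone(u')\to\cone(u)$. The lowest differential $W_{a+1}\oplus\cO^r\to W_a$ of $\cone(u')$ is onto. Replacing these two terms by its kernel, of rank $l_{a+1}+r-l_a$, we see that $\cone(u)$ satisfies the hypothesis in degrees $a+1,\dots,n$.

By induction there is a global quasi-isomorphism $(\varphi,\varepsilon)\colon W'\to\cone(u)=\cA\oplus\cO^r[a+1]$. Extend $W'$ to degree $a$ by $-\varepsilon\colon W'_{a+1}\to\cO^r$. By the five lemma, $(\varphi,u)$ is a quasi-isomorphism from this complex to $\cA$.
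\end{proof}

\begin{defn}
A {\bf system} $\cD$ over $X$ consists of complexes of modules $\cD^p$ over $X_p$, whose values on $x\colon U\to X_p$ we write $\cD(x)$, and of quasi-isomorphisms $\cD(\theta^*x)\to\cD(x)$, natural in $U$ and functorial in the \emph{injective} monotone maps $\theta$. We denote by $\iota_i$ the map $\cD(d_ix)\to\cD(x)$.

The system is {\bf perfect} if $\cD^0$ receives a quasi-isomorphism from a complex of vector bundles of constant ranks in degrees $0,\dots,n$. It is {\bf finite} if, in addition, each $\cD^p$ is a bounded complex of vector bundles of constant ranks in non-negative degrees.
\end{defn}

\begin{lem}\label{lem_finite}
Every perfect system receives a quasi-isomorphism from a finite one. The inclusion of finite systems into perfect ones becomes an equivalence after inverting the quasi-isomorphisms.
\end{lem}

\begin{proof}
Choose a quasi-isomorphism $W\to\cD^0$ as in the definition. We construct $\cD'\to\cD$ by induction on $p$. As a graded bundle it will have the form
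\[
\cD'(x)=\bigoplus_{\theta\colon[q]\hookrightarrow[p]}G^q(\theta^*x),
\]
with $G^q$ a graded vector bundle over $X_q$ and $G^0=W$. The structure maps will be inclusions of summands.

At stage $p$, the summands with $q<p$ form a bounded complex of vector bundles $B$, namely the colimit of $\cD'$ over the proper faces. It comes with a chain map $B\to\cD^p$. Let $W'$ be the pullback of $W$ along the first vertex; it maps to $\cD^p$ by a quasi-isomorphism. By (P), $B\to\cD^p$ lifts up to homotopy to $B\to W'$. Let $\cD'^p=B\oplus B[1]\oplus W'$ be the mapping cylinder of the lift. The homotopy extends $B\to\cD^p$ to a quasi-isomorphism $\cD'^p\to\cD^p$. The maps $\iota_i$ of $\cD'$ are quasi-isomorphisms by two-out-of-three.

Systems are complexes in an abelian category of diagrams of modules, and any such complex quasi-isomorphic to a perfect system is a perfect system. Finite and perfect systems are closed under cylinders, so we may first pass to chain homotopy classes. There the quasi-isomorphisms of perfect systems admit a calculus of fractions. A full subcategory which contains a resolution of every object then has an equivalent localisation \cite[Section 7.2]{KS}.
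\end{proof}

\subsection{From systems to VB $n$-groupoids}

Let $\cD$ be a finite system. Each $\cD^p$ is bounded and fibrewise exact above degree $n$, so its differential from degree $n+1$ has constant rank. Replace the term of degree $n$ by the cokernel of this differential, and the higher terms by zero. We get a quasi-isomorphic finite system $\tau\cD$.

For a simplicial set $L$ with a map to $X$, define a complex $T(L)$ as follows. An element $c$ of degree $j\in\mathbb Z$ assigns to each $q$-simplex $\sigma$ of $L$, degenerate or not, a vector $c(\sigma)\in\tau\cD(\sigma)_{q+j}$. The differential is
\[
(Dc)(\sigma)=\partial c(\sigma)-(-1)^j\sum_i(-1)^i\iota_i\,c(d_i\sigma).
\]
For $L'\subseteq L$ the restriction $T(L)\to T(L')$ is onto, and we denote its kernel by $T(L,L')$. For $x\in X_p$, viewed as a map $\Delta^p\to X$, let $\Sigma(\cD)_x$ be the space of $0$-cycles $Z_0T(\Delta^p)$.

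\begin{prop}\label{prop_Sigma}
The functor $\Sigma$ sends finite systems to VB $n$-groupoids and quasi-isomorphisms to weak equivalences, and it commutes with pullbacks. The core of $\Sigma(\cD)$ at $v\in X_0$ has homology
\begin{equation}\label{eq_homology}
H_i=H_0T(\Delta^i,\partial\Delta^i),
\end{equation}
where $\Delta^i$ maps constantly to $v$.
\end{prop}

\begin{proof}
Let $\|L\|$ be the cell complex with one cell for every simplex of $L$; it is homotopy equivalent to the realisation of $L$. The spaces $H_b(\cD(\sigma))$ form local systems on it, and vanish unless $0\leq b\leq n$. We have a convergent spectral sequence
\[
H^a(\|L\|,H_b(\cD))\Longrightarrow H_{b-a}T(L).
\]
Hence a quasi-isomorphism of systems induces quasi-isomorphisms on all the complexes $T(L)$ and $T(L,L')$. Moreover, $T(\Delta^p,\Lambda^p_j)$ is exact.

\emph{Horns.} We have $\Gamma(L,\Sigma(\cD))=Z_0T(L)$. The exactness of $T(\Delta^p,\Lambda^p_j)$ shows that $\Sigma(\cD)$ is fibrant. If $p>n$, the simplices outside the horn have dimension $\geq n$, so $T(\Delta^p,\Lambda^p_j)$ vanishes in degree $1$. By exactness it has no non-zero $0$-cycles, and fillers are unique.

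\emph{Rank.} Put $m=n+2$, and let $T'$ be the quotient of $T(\Delta^p)$ which retains the simplices of dimension $\leq m$. It is a bounded complex of vector bundles of constant ranks over $X_p$, and it agrees with $T(\Delta^p)$ in degrees $0$ and $-1$. The $m$-skeleton of $\|\Delta^p\|$ is simply connected, and its reduced cohomology is concentrated in degree $m$, of some dimension $\beta$. The spectral sequence of $T'$ thus has two columns, in total degrees $\geq0$ and $\leq-2$ respectively. So $H_jT'\cong H_{j+m}(\cD(x_0))^\beta$ for $j<0$, where $x_0$ is a vertex of $x$. The Euler characteristic $\chi$ of $\cD^0$ is constant, and therefore so is
\[
\dim Z_0T'=\sum_{j\leq0}(-1)^j\dim T'_j-\sum_{j<0}(-1)^j\dim H_jT'=\sum_{j\leq0}(-1)^j\dim T'_j-(-1)^m\beta\chi .
\]
Hence $\Sigma(\cD)_p$ is a vector bundle of constant rank.

\emph{Homology.} The $i$-cycles of the core are $Z_0T(\Delta^i,\partial\Delta^i)$. Its $i$-boundaries are the images of the $0$-cycles under the restriction to the $0$-th face,
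\[
T(\Delta^{i+1},\Lambda^{i+1}_0)\to T(\Delta^i,\partial\Delta^i).
\]
This map is onto and its source is exact, so those images are exactly the $0$-boundaries. This proves \eqref{eq_homology}, and with it the claim on quasi-isomorphisms. Compatibility with pullbacks is clear from the definition.
\end{proof}

\subsection{From VB $n$-groupoids to systems}

Let $f\colon Y\to X$ be a hypercover and $E\in\VB_n(Y)$. For $x\colon U\to X_p$, let $Y_x$ be the simplicial set whose $q$-simplices are the pairs $(\alpha,y)$, with $\alpha\colon[q]\to[p]$ and $y\colon U\to Y_q$ a smooth lift of $\alpha^*x$. Define $f_!E$ as the sheafification of
\[
x\longmapsto N\Big(q\mapsto\bigoplus_{(\alpha,y)\in(Y_x)_q}\Gamma(y^*E_q)\Big).
\]
The inclusions $Y_{d_ix}\subseteq Y_x$ give the maps $\iota_i$. When $f$ is the identity, $Y_x=\Delta^p$ and we write $\id_!E$.

\begin{prop}\label{prop_chains}
The functor $f_!$ takes values in perfect systems and sends weak equivalences to quasi-isomorphisms. The system $\id_!E$ is finite. For $E\in\VB_n(Y)$ and $F\in\VB_n(X)$ there are natural quasi-isomorphisms
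\[
\id_!E\to f^*f_!E,\qquad f_!f^*F\to\id_!F,
\]
and a natural weak equivalence $E\to\Sigma(\id_!E)$.
\end{prop}

\begin{proof}
Fix a pointed manifold $(U,u)$, and let $\underline Y$ be the simplicial set of germs of smooth maps $(U,u)\to Y_q$. For a simplicial set $S$ over $\underline Y$, let $N(S,E)$ be the normalised complex of
\[
q\mapsto\bigoplus_{\sigma\in S_q}\{\text{germs of sections of }\sigma^*E_q\}.
\]
We claim that, if $S$ is contractible and $v$ is a vertex, then $N(v,E)\to N(S,E)$ is a quasi-isomorphism.

Germs lift through surjective submersions. By Theorem \ref{thm_frames_smooth}, $\underline{\Fr(E)}\to\underline Y$ is therefore a Kan fibration which is onto on vertices, and $S\to\underline Y$ lifts to $\underline{\Fr(E)}$. Since $S$ is connected, all the frames in this lift have the same germ of differential $\delta$. They identify the simplicial vector space above with $\RR[S]\otimes W$, where $W$ consists of the germs of sections of $K(\delta)$. The map $\RR[v]\to\RR[S]$ is a homotopy equivalence of simplicial vector spaces, and remains so after tensoring with $W$. This proves the claim.

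It follows that every map of contractible simplicial sets over $\underline Y$ induces a quasi-isomorphism on $N(-,E)$. Likewise, for $S$ contractible, $N(S,-)$ sends weak equivalences to quasi-isomorphisms. Indeed, $N(v,E)$ consists of germs of sections of the core, and a fibrewise exact bounded complex of vector bundles is split.

The stalk of $f_!E$ at a germ $x$ is $N(Y_x,E)$, with $Y_x$ now formed from germs. Since $f$ is a hypercover, $Y_x\to\Delta^p$ is a trivial Kan fibration, so $Y_x$ is contractible. Hence $f_!E$ is a system, and $f_!$ sends weak equivalences to quasi-isomorphisms. The two natural maps in the statement are induced by
\[
\Delta^p\to Y_{fy},\ \ \alpha\mapsto(\alpha,\alpha^*y),\qquad\text{and}\qquad Y_x\to\Delta^p.
\]
They are quasi-isomorphisms by the claim, applied to $E$ and to $F$ respectively. A local section $y$ of $Y_0\to X_0$ gives a local quasi-isomorphism $y^*C\to(f_!E)^0$, where $C$ is the core of $E$. So $f_!E$ is perfect by Lemma \ref{lem_patch}.

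The complex $(\id_!E)^p$ is the normalisation of a simplicial object in vector bundles of constant ranks over $Y_p$. A frame identifies its fibre with $N(\RR[\Delta^p]\otimes K(\delta))$, which vanishes above degree $p+n$. So $\id_!E$ is finite.

Finally, let $y\in Y_p$ and $e\in E_y$. For $\alpha\colon[q]\to[p]$, let $c_e(\alpha)\in\tau\id_!E(\alpha^*y)_q$ be the class of $\alpha^*e$, placed in the summand indexed by $\id_{[q]}$. Then $\partial c_e(\alpha)=\sum_i(-1)^i\iota_ic_e(d_i\alpha)$, so $e\mapsto c_e$ is a morphism $E\to\Sigma(\id_!E)$.

Restrict to a vertex $v$. The augmentations $\RR[\Delta^q]\to\RR$ give a quasi-isomorphism from $\id_!E$ to the constant system $C_v$. For a constant system, evaluation on the top simplex is an isomorphism $H_0T(\Delta^i,\partial\Delta^i)\to H_i(C_v)$. Under these isomorphisms and \eqref{eq_homology}, the class of $c_e$ goes to the class of $e$, for every $i$-cycle $e$ of $C_v$. So $e\mapsto c_e$ is a weak equivalence.
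\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_morita}]
By Lemma \ref{lem_finite} and Proposition \ref{prop_Sigma}, $\Sigma$ induces a functor $\overline\Sigma$ from the localised category of perfect systems to $\Der_n$. It commutes with $f^*$ up to natural isomorphism. Proposition \ref{prop_chains} gives a functor $\overline\Sigma f_!\colon\Der_n(Y)\to\Der_n(X)$ and natural isomorphisms
\[
\overline\Sigma f_!f^*F\cong\Sigma(\id_!F)\cong F,\qquad f^*\overline\Sigma f_!E\cong\overline\Sigma f^*f_!E\cong\Sigma(\id_!E)\cong E.\qedhere
\]
\end{proof}

\subsection{The correspondence over a stack}

\begin{defn}
A {\bf principal $\GL(\bk)$-bundle over the stack $[X]$} is a hypercover $Y\to X$ together with a PB $n$-groupoid $P$ of rank $\bk$ over $Y$. Two of them, $(Y,P)$ and $(Y',P')$, are {\bf equivalent} if $P$ and $P'$ have isomorphic pullbacks to some hypercover of $Y\times_XY'$.
\end{defn}

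By Theorem \ref{thm_morita}, $P[K]$ is weakly equivalent to the pullback of some $E\in\VB_n(X)$, which is unique up to weak equivalence. We call the class of $E$ the {\bf associated class} of $(Y,P)$.

\begin{thm}\label{thm_stack}
Let $X$ be a simplicial manifold and $\bk=(k_0,\dots,k_n)$. The associated class gives a 1-1 correspondence between
\begin{itemize}
\item equivalence classes of principal $\GL(\bk)$-bundles over $[X]$;
\item weak equivalence classes of VB $n$-groupoids over $X$, of any rank, whose core has at every $x\in X_0$ Betti numbers $h_j(x)$ satisfying the Morse inequalities
\begin{equation}\label{eq_morse}
\sum_{j=0}^i(-1)^{i-j}h_j(x)\leq\sum_{j=0}^i(-1)^{i-j}k_j\qquad(0\leq i\leq n),\quad\text{with equality for $i=n$}.
\end{equation}
\end{itemize}
Both sets are Morita invariants of $X$.
\end{thm}

The hypercovers needed in the proof come from the following lemma.

\begin{lem}\label{lem_hom}
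Let $A,B\in\VB_n(X)$, one of which is acyclic. For $L=\Delta^p$ and $L=\partial\Delta^p$, the morphisms $x^*A|_L\to x^*B|_L$ form a vector bundle $\Hom_L(A,B)$ over $X_p$. The restriction $\Hom_{\Delta^p}(A,B)\to\Hom_{\partial\Delta^p}(A,B)$ is onto.
\end{lem}

\begin{proof}
A local section of $\Fr(A)_p$ identifies these morphisms with chain maps $(V,\delta)\to\cC(L,x^*B)$. As before, smooth families of chain maps correspond to families with smooth components. If $A$ is acyclic then $(V,\delta)$ is exact, and if $B$ is acyclic then $\cC(\Delta^p,x^*B)$ is exact. In both cases $\Hom((V,\delta),\cC(\Delta^p,x^*B))$ is an exact complex of vector bundles, so its $0$-cycles form a vector bundle.

If $B$ is acyclic, the restriction is onto by Lemma \ref{lem_acyclic}(1). If $A$ is acyclic, $(V,\delta)$ is a sum of complexes $\id\colon\RR\to\RR$ in degrees $i,i-1$ with $i\geq1$. A chain map out of such a complex is just an element of degree $i$, so the restriction is onto by Lemma \ref{lem_basic}(1). Finally, $\Hom_{\partial\Delta^p}(A,B)$ is cut out by finitely many smooth linear equations and is the image of a bundle map, so (R) applies.
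\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stack}]
Equivalent bundles have the same associated class by Theorem \ref{thm_morita}. A complex of rank $\bk$ with Betti numbers $h_i$ exists if and only if $k_i=h_i+r_i+r_{i-1}$ for some $r_i\geq0$ with $r_{-1}=r_n=0$; the $r_i$ are the ranks of the differentials. This condition is \eqref{eq_morse}. Since $Y_0\to X_0$ is onto, every associated class satisfies it.

\emph{Injectivity.} By Theorem \ref{thm_correspondence}, it suffices to show that two weakly equivalent VB $n$-groupoids $E,E'$ of the same rank, over a simplicial manifold $Y$, become isomorphic on a hypercover. Choose trivial fibrations $E\leftarrow G\to E'$ by Lemma \ref{lem_span}. Their kernels $I,I'$ are equidimensional acyclic VB $n$-groupoids.

Let $Z_p\subseteq\Hom_{\Delta^p}(G,I)$ be the set of transverse morphisms. It is open by Lemma \ref{lem_basic}(3), so we get a map of simplicial manifolds $z\colon Z\to Y$. Likewise, $M_{\partial\Delta^p}(z)$ is the open set of transverse morphisms in $\Hom_{\partial\Delta^p}(G,I)$. The map $Z_p\to M_{\partial\Delta^p}(z)$ is a submersion by Lemma \ref{lem_hom} and is onto by Lemma \ref{lem_transverse}. Thus $z$ is a hypercover. Over $Z$ there is a tautological transverse morphism $z^*G\to z^*I$. Its kernel maps isomorphically onto both $z^*E$ and $z^*E'$.

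\emph{Surjectivity.} Let $E$ satisfy \eqref{eq_morse}. Adding $X\times K(W)$, for an exact complex $W$ in degrees $0,\dots,n$, does not change its class. We may therefore assume that the differentials $C_i\to C_{i-1}$ of its core, $1\leq i\leq n$, have rank at least $\max_jk_j$ everywhere. Then at each $x\in X_0$ we have $C_x\cong(V,\delta)\oplus A$, with $\delta\in\Com(\bk)$ and $A$ exact. The dimensions of $A$ do not depend on $x$, so we can use a single $A$. Put $J=X\times K(A)$.

Let $Z_p\subseteq\Hom_{\Delta^p}(J,E)$ be the open set of injective morphisms. By Lemma \ref{lem_hom}, $z\colon Z\to X$ is a hypercover provided that, for each $x\in X_p$, every injection $j\colon x^*J\to x^*E$ over $\partial\Delta^p$ extends to an injection over $\Delta^p$.

By Theorem \ref{thm_frames_exist}, $x^*E\cong\Delta^p\times K(C_{x_0})$, so there is some injection $j_0\colon x^*J\to x^*E$ over $\Delta^p$. Lemma \ref{lem_transverse} gives a morphism $r\colon x^*E\to x^*J$ over $\partial\Delta^p$ such that $rj$ and $rj_0$ are invertible. The same lemma, with $I=I'$ the image of $j_0$, extends $r$ to $\Delta^p$ with $rj_0$ invertible. Extend $rj$ to an automorphism $\gamma$ of $x^*J$ by Lemma \ref{lem_acyclic}(2), and extend $j$ to a morphism $j_1$ by Lemma \ref{lem_hom}. Then
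\[
j_2=j_1+j_0(rj_0)^{-1}(\gamma-rj_1)
\]
agrees with $j$ over $\partial\Delta^p$. It is injective because $rj_2=\gamma$.

Let $F$ be the cokernel of the tautological injection $z^*J\to z^*E$. Over each simplex the injection splits, by Lemma \ref{lem_acyclic}(1), so $F$ is $n$-fibrant. It has rank $\bk$, and $z^*E\to F$ is a weak equivalence. Hence $E$ represents the associated class of $(Z,\Fr(F))$.

Morita invariance now follows from Theorem \ref{thm_morita}.
\end{proof}

\section{Examples}

\subsection{Special cases of VB $n$-groupoids}

\begin{ex}[VB-groupoids]
Let $n=1$ and $\bk=(k,l)$, and let $X$ be the nerve of a Lie groupoid. VB $1$-groupoids over $X$ are the nerves of VB-groupoids of rank $(l,k)$, in the notation of \cite{CG}. Here $\Com(\bk)=\Hom(\RR^l,\RR^k)$, and $K(\delta)$ is the nerve of the action groupoid $\RR^l\ltimes_\delta\RR^k$. Thus $\GL(\bk)$ is the nerve of the 2-groupoid of linear isomorphisms between these groupoids and linear natural transformations, which is $\GL(l,k)$.

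A frame at an object is a frame of the core together with a frame of the base. A frame at an arrow $g$ amounts to a frame at its source and a subspace of $E_g$ complementary to the kernels of the source and the target. This is the description of the $s$-bisection frames in \cite[Section 4.2]{CG}. Finally, PB $1$-groupoids over $X$ are nerves of Lie groupoids with a principal 2-action. So Theorem \ref{thm_correspondence} specialises to the correspondence of \cite{CG}.
\end{ex}

\begin{ex}[frames are not detected at the vertices]
Let $\bk=(0,1,1)$ and $\delta\neq0$. Then $K(\delta)$ is acyclic, with $K_0=0$ and $K_1=\RR$. Consider the identity of $\partial\Delta^1\times K(\delta)$. By the proof of Lemma \ref{lem_acyclic}(1), it has an extension to $\Delta^1$ which vanishes over the non-degenerate edge. So for $n\geq2$, invertibility at the source and the target no longer characterises frames.
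\end{ex}

\begin{ex}[the rank may have to grow under descent]\label{ex_mobius}
Over the manifold $X=\mathbb C$, consider the complex of real rank $(2,2)$ whose differential at $z$ is $\mathbb C\to\mathbb C$, $w\mapsto w-z\bar w$. It is exact for $|z|\neq1$. At $z=e^{it}$ its kernel is $\RR e^{it/2}$, so its first homology over the unit circle is the M\"obius bundle.

This complex satisfies \eqref{eq_morse} for $\bk=(1,1)$, so it is associated to a principal $\GL(1,1)$-bundle over a hypercover. It is not weakly equivalent to any complex of rank $(1,1)$ over $X$. Such a complex would have zero differential along the circle, and the M\"obius bundle would then extend to the plane. Hence PB-groupoids with a fixed structural 2-groupoid do not descend along hypercovers, and all ranks must be allowed in the second item of Theorem \ref{thm_stack}.
\end{ex}

\subsection{Tangent VB $n$-groupoids}

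\begin{ex}[frame bundles of a differentiable $n$-stack]
Let $X$ be a Lie $n$-groupoid whose levels have constant dimension. Differentiating the horn conditions shows that $TX$ is a VB $n$-groupoid, so $\Fr(TX)$ is again a Lie $n$-groupoid. If $f\colon Y\to X$ is a hypercover between such groupoids, differentiating the hypercover conditions shows that $TY\to f^*TX$ is a trivial fibration.

By Theorem \ref{thm_stack}, a principal $\GL(\bk)$-bundle over $[X]$ with associated class $TX$ exists if and only if the tangent complex satisfies \eqref{eq_morse}, and it is then unique up to equivalence. This {\bf frame bundle of rank $\bk$} depends only on the stack. It is represented by $\Fr(TY)$ for any presentation $Y$ whose tangent bundle has rank $\bk$.

In particular, the stack of a Lie groupoid $\cG\tto M$ has a frame bundle with structural 2-groupoid $\GL(l,k)$ exactly when
\[
k-l=2\dim M-\dim\cG\qquad\text{and}\qquad l\geq\max_{x\in M}\dim\cG_x,
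\]
where $\cG_x$ is the isotropy group at $x$.
\end{ex}

\end{document}
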